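\documentclass{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Space-Time Chaos and Phase Transition\\ in the Logistic Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Kaneko's lattice of identical logistic maps with symmetric nearest neighbour diffusive coupling, in any dimension. For an open set of parameters, an iterate of this system has an SRB measure which attracts Lebesgue measure on a product of cells exponentially fast, and whose correlations decay exponentially in space and time. For the same parameters there is a phase transition: a trapping region carries a single physical measure in every finite volume, and a second SRB measure in infinite volume. Both results come from a universality theorem: every finite range polynomial lattice map is a limit of rescaled iterates of the logistic lattice.
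\end{abstract}

\section{Introduction}

The theory of Coupled Map Lattices (CML) grew out of one example. Kaneko \cite{Ka84,Ka85} placed a logistic map at each site of a lattice, coupled nearest neighbours by diffusion, and observed turbulent regimes numerically. Bunimovich and Sinai \cite{BS} gave such regimes a mathematical meaning: \emph{space-time chaos} is the existence of a natural (SRB) invariant measure which is mixing in time and in space. They also suggested that CML can have phase transitions, as spin systems do.

Both phenomena have since been established, but for other local maps. Space-time chaos is known for weakly coupled expanding, hyperbolic and piecewise expanding maps \cite{BS,PS,BK,JP,KL}. Gielis and MacKay \cite{GM} and Bardet and Keller \cite{BaK} obtained phase transitions for local maps built for the purpose. De Maere \cite{dM} treated a general class of piecewise expanding maps with a discontinuous coupling imitating Stavskaya's automaton, and also proved exponential decay of correlations. All these arguments start from the uniform hyperbolicity of the local map. The logistic map has a critical point, and an arbitrarily small change of its parameter can create a sink. Chaotic invariant sets have been found for coupled maps of this kind (see for instance \cite{BB}). To our knowledge, neither space-time chaos in the above sense nor a phase transition has been proved for Kaneko's lattice at any positive coupling.

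We prove both, with no change to the model. The main step is to show that the model is \emph{universal}: when sites are grouped into cells, its iterates approximate any prescribed lattice dynamics in suitable affine coordinates.

The idea of universal dynamics is due to Gonchenko, Shilnikov and Turaev \cite{GTS,Tu}; see \cite{MT} for recent work. There one may perturb the system in an infinite dimensional space. Related constructions produce chaos in diffusive networks by choosing the network \cite{NPQT}, and topological space-time chaos in Ginzburg--Landau equations \cite{TZ}. Our difficulty is that the lattice is fixed and there are only two parameters. We overcome it with the slow passage near the tangent bifurcation of period three, known in complex dynamics as parabolic implosion \cite{La}. A site in this passage behaves like a clock, and a chaotic burst of a neighbour shifts the clock by an amount which depends on when the burst occurs. The relative timings of the sites then serve as independent parameters, as many as we need.

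The parameter sets and basins that we obtain are open but very small. We do not describe the turbulent state seen numerically from arbitrary initial data, and we prove decay of correlations for only one of the two phases.

\section{Description of the Model and Main Results}

\subsection{General setup}

Let $d\ge1$ and $0<a<2$. The map $f_a(x)=a-x^2$ is affinely conjugate to a logistic map and preserves $I_a=\{|x|\le(1+\sqrt{1+4a})/2\}$. Write $j\sim i$ for nearest neighbours in $\Z^d$, and $(\Delta x)_i=\sum_{j\sim i}(x_j-x_i)$. For $0<\eps<1/(4d)$, the \emph{logistic lattice} is the map of $I_a^{\Z^d}$ given by
\[
Tx=T_{a,\eps}\,x=(1+\eps\Delta)(a-x^2).
\]
Products, squares and quotients of configurations are taken coordinatewise.

A parameter $a<2$ is \emph{Misiurewicz} if $0$ is strictly preperiodic for $f_a$. Let $\mathcal M$ be the closure of the set of such parameters. It contains for instance $2$ and the Feigenbaum point.

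\subsection{Cells and charts}

Given $N$, the \emph{cell} $p\in\Z^d$ is the cube $Np+\{0,\dots,N-1\}^d$. \emph{Periodic} means invariant under, or commuting with, the translations in $N\Z^d$. A \emph{chart} is an affine automorphism of $\R^{N^d}$, applied in every cell. Let $\cE$ be the completion of the space of real periodic finite range polynomial maps for the seminorms
\[
\|\Phi\|_R=\sup_{x\in\mathbb C^{\Z^d},\ |x|_\infty\le R}\ \sup_i\Big(|\Phi_i(x)|+\sum_j e^{R|i-j|}|\partial_j\Phi_i(x)|\Big),\qquad R\ge1 .
\]
Composition is continuous in $\cE$. By Cauchy's estimates, convergence in $\cE$ implies convergence of derivatives of all orders on bounded sets, with any exponential weight.

To describe the phases we use in each cell the solid torus
\[
\mathbb D=\big\{\big((2+s_1)\cos2\pi\theta,\ (2+s_1)\sin 2\pi\theta,\ z,\ s_2,\dots,s_{N^d-2}\big)\big\},
\]
where $\theta\in\R/\Z$, $z\in[-1,2]$ and $|s_l|\le1$. We write $y=(z,s)$ and
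\[
U=\mathbb D^{\Z^d},\qquad U^+=U\cap\{z_p\ge\tfrac23\ \forall p\},\qquad U^-=U\cap\{z_p\le\tfrac13\ \forall p\}.
\]
A probability measure on $U$ is \emph{admissible} if the $\theta_p$ are independent, uniform, and independent of $y$. The normalized product Lebesgue measures on $U$ and $U^\pm$ are admissible. The angles will be the unstable coordinates. We call \emph{SRB measure} an invariant limit point of the time averages of an admissible measure, provided the finite dimensional marginals of $\theta$ are absolutely continuous.

\emph{Volume $L$} means the restriction to configurations of period $L$ in the cells, that is, the logistic lattice on $(\Z/NL\Z)^d$. For a smooth function of finitely many cells, put $|\varphi|_1=\sum_p\sup|\partial_p\varphi|$.

\subsection{Main results}

\begin{theorem}[Universality]\label{univ}
Let $a_*\in\mathcal M$, and let $F$ be a translation invariant, finite range polynomial map of $(\R^r)^{\Z^d}$. There are $N$, parameters $(a_k,\eps_k)\to(a_*,0)$ with $a_k<2$ and $\eps_k>0$, integers $P_k$ and charts $\Xi_k$ such that
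\[
\Xi_k^{-1}\circ T_{a_k,\eps_k}^{P_k}\circ\Xi_k\longrightarrow\big[(u,v)\mapsto(F(u),0)\big]\qquad\text{in }\cE,
\]
where $(u_p,v_p)\in\R^r\times\R^{N^d-r}$. Moreover $\Xi_k\to0$ on bounded sets.
\end{theorem}

\begin{theorem}[Existence of a phase transition]\label{phase}
For every $d\ge1$ there is an open set $\mathcal O$ of parameters $(a,\eps)$, whose closure contains $\mathcal M\times\{0\}$, with the following property. For $(a,\eps)\in\mathcal O$ there are $N$, $P$ and a chart $\Xi$ with $\Xi(U)\subset I_a^{\Z^d}$, such that $S=\Xi^{-1}T^P\Xi$ preserves $U$ and $U^+$, and:
\begin{enumerate}
\item[(i)] In every volume $L$, Lebesgue almost every orbit in $U$ equidistributes to one and the same measure $\mu^+_L$, carried by $U^+$.
\item[(ii)] As $L\to\infty$, $\mu_L^+$ converges to an SRB measure $\mu^+$ of the infinite lattice.
\item[(iii)] In infinite volume, every admissible $\nu$ on $U^-$ satisfies $S^n\nu(z_0>\frac13)\le\frac1{10}$ for all $n$. Every limit point of its time averages is an SRB measure $\mu^-\ne\mu^+$.
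\end{enumerate}
\end{theorem}

The next two statements concern the same map $S$. It is uniformly hyperbolic on $U^+$, with one expanding direction per cell.

\begin{theorem}[Exponential convergence to equilibrium]\label{conv}
There are $C$ and $\sigma<1$ such that every admissible $\nu$ on $U^+$ satisfies
\[
|\nu(\varphi\circ S^n)-\mu^+(\varphi)|\le C|\varphi|_1\sigma^n .
\]
The same bound holds for $\mu_L^+$, uniformly in $L$.
\end{theorem}

\begin{proposition}[Exponential decay of correlations in space and time]\label{decay}
If $\varphi$ and $\psi$ depend on sets of cells at distance $\ell$, then for all $t\ge0$
\[
|\mu^+(\varphi\circ S^t\cdot\psi)-\mu^+(\varphi)\mu^+(\psi)|\le C|\varphi|_1|\psi|_1\,\sigma^{t+\ell}.
\]
Moreover, $\nu$-almost every orbit equidistributes to $\mu^+$, for every admissible $\nu$ on $U^+$.
\end{proposition}

\section{Universality}

Fix an even $N\ge4$. A \emph{class} is a residue class of sites modulo $N$, and the parity of a site is that of the sum of its coordinates. We write $\bar x_i$ for the average of $x$ over the neighbours of $i$.

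For $\cS\subset\cE$, let $\cR\cS$ be the closure of the set of maps $\Xi^{-1}\Phi^P\Xi$ with $\Phi\in\cS$, $P\ge1$ and $\Xi$ a chart. Continuity of composition gives $\cR\cR\cS=\cR\cS$. We may assume that $a_*$ is Misiurewicz. Let $\cS_0$ consist of the maps $T_{a,\eps}$ with $(a,\eps)$ in an arbitrarily small neighbourhood of $(a_*,0)$ and $\eps>0$. We shall construct families $\cS_1,\dots,\cS_4$ with $\cS_{j+1}\subset\cR\cS_j$, and find the map of Theorem \ref{univ} in $\cR\cS_4$.

\subsection{Long compositions}

\begin{lemma}\label{comp}
For each $k$, let $\mathrm{Id}+A_{k,t}+E_{k,t}$, $0\le t<P_k$, be maps in $\cE$. Assume that all but a bounded number of the $A_{k,t}$ are affine. Assume also that, for every $R$, $\sum_t\|A_{k,t}\|_R$ is bounded and $\sum_t\|E_{k,t}\|_R\to0$. Then the composition of these maps differs from that of the maps $\mathrm{Id}+A_{k,t}$ by a term tending to $0$ in $\cE$.
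\end{lemma}

\begin{proof}
The unperturbed orbits starting in a given ball stay in a bounded set. Gronwall's inequality shows that the perturbed orbits stay within $o(1)$ of them. By the chain rule, the derivatives of both compositions are bounded for every exponential weight. Uniform convergence and Cauchy's estimates control the entries near the diagonal, and a larger weight controls the others.
\end{proof}

We call such terms $E_{k,t}$ \emph{negligible}. We shall twice use the following computation. Consider a map $x\mapsto c-Bx^2$, and an orbit segment $X(1),\dots,X(P)=0$ with no vanishing coordinate before time $P$. Define $D(P)=1$ and $D(t+1)=-2X(t)D(t)$. For a number $w$, substitute $x(0)=wY(0)$ and $x(t)=X(t)+wD(t)Y(t)$. Then $x(P)=wY(P)$, and
\begin{equation}\label{normal}
\begin{aligned}
Y(1)&=\frac{w}{D(1)}\Big(\frac{c-X(1)}{w^2}-B\,Y(0)^2\Big),\\
Y(t+1)&=D(t+1)^{-1}B\,D(t+1)\Big(Y(t)+\frac{wD(t)}{2X(t)}Y(t)^2\Big).
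\end{aligned}
\end{equation}

\begin{proposition}\label{S1}
The family $\cS_1=\{y\mapsto e^{\eps'\Delta}(a'-y^2):a'\in\R,\ \eps'>0\}$ is contained in $\cR\cS_0$.
\end{proposition}

\begin{proof}
This is the usual rescaling at a Misiurewicz parameter \cite{DH}. The critical orbit of $f_{a_*}$ lands on a repelling cycle, and the preimages of $0$ are dense in $I_{a_*}$ \cite{dMvS}. So $0$ has a backward orbit converging to the cycle.

Follow the critical value to the cycle, turn $j$ times around the cycle, and then follow this orbit to $0$. The corresponding inverse branches define, for $a$ near $a_*$, an orbit segment $X(1),\dots,X(P)=0$ of $f_a$. It satisfies $|X(t)|\ge C^{-1}$ for $t<P$, $\sum|D(t)|\le C$, and $w:=D(1)\to0$.

As $j\to\infty$, $X(1)$ converges uniformly to the continuation $\xi(a)$ of the preperiodic point $a_*$. The function $a-\xi(a)$ has a simple zero at $a_*$, by the transversality theorem for Misiurewicz parameters \cite{DH,vS}. Hence we can solve $a-X(1)=a'w^2$ with $a\to a_*$.

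Take $B=1+\eps\Delta$ with $\eps=\eps'/P$. The segment $X$ is a homogeneous orbit of $T$, and $D$ commutes with $B$. The quadratic term in the second line of (\ref{normal}) is negligible, and $B^P\to e^{\eps'\Delta}$.
\end{proof}

\subsection{Creating independent parameters}

For $b>0$ and a periodic vector $c$, let $H_{\rm even}$ be the map
\[
y_i\mapsto c_i-y_i^2\quad(i\text{ even}),\qquad y_j\mapsto y_j+b\sum_{i\sim j}y_i\quad(j\text{ odd}).
\]
Define $H_{\rm odd}$ by exchanging the parities. Let $\cS_2$ be the family of all maps $H_{b,c}=H_{\rm odd}\circ H_{\rm even}$.

At $a=7/4$ the map $f_a$ has a cycle $(q_t)_{t\in\Z/3}$ of multiplier $1$, formed by the roots of $8x^3-4x^2-18x+1$:
\[
q_0\approx0.05496,\qquad q_1\approx1.74698,\qquad q_2\approx-1.30194 .
\]
Its tangent vectors are $v_0=1$, $v_1=-2q_0\approx-0.10992$ and $v_2=4q_0q_1\approx0.38404$. We use orbits which follow this cycle for a very long time, and then make a burst of $3k$ steps ending at the critical point. The next lemma is proved in the Appendix.

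\begin{lemma}\label{orbit}
For large $k$ let $P=3\cdot1000^k$. There are parameters $a_k\to7/4$ for which the critical orbit $Z(t)$, $Z(0)=0$, has period $P$ and the following properties. Let $D$ be the $P$-periodic sequence with $D(0)=1$ and $D(t+1)=-2Z(t)D(t)$ for $t\not\equiv0$. Put $w=D(1)$ and $\av t=1+\operatorname{dist}(t,[-3k,0]+P\Z)$.
\begin{enumerate}
\item[(a)] $C^{-1}7^{-k}\le|w|\le C5^{-k}$ and $|Z(t)-q_t|\le C/\av t$. Also $|Z(t)|\ge C^{-1}$ for $t\not\equiv0$.
\item[(b)] $|D(t)|\asymp|w|\av t^{-2}$ for $1\le t\le P-3k$, and $C^{-1}|w|\le|D(-t)|\le C(5/8)^t$ for $0\le t\le3k$.
\item[(c)] There is $K$ of sign $(-1)^k$, with $|K|\asymp|w|P^{-2}$, such that uniformly in $t$
\[
K/D(t)=\big(\sin^2(\pi t/P)+o(1)\big)/v_t .
\]
\item[(d)] $\sum_{t=-3k}^0D(t)/v_t$ converges to a number $\Sigma<0$.
\item[(e)] For $s\in3\Z$ let $\Gamma(s)=K\sum_{t=1}^P(Z(t-s)-Z(t))/D(t)$. Then $|\Gamma|\le Ck$. There is a constant $\gamma>0$ such that, uniformly for $|\theta|\le k^{-2}$ with $\theta P\in3\Z$,
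\[
\Gamma(P/2+\theta P)-\Gamma(P/2)=(\gamma+o(1))\,\theta .
\]
\end{enumerate}
\end{lemma}

Since $\sum_{t=0}^21/v_t\approx-5.49$ is not zero, (c) gives
\begin{equation}\label{sumD}
\Big|\sum_{t=1}^P\frac1{D(t)}\Big|\asymp\sum_{t=1}^P\frac1{|D(t)|}\asymp\frac P{|K|}.
\end{equation}

\begin{proposition}\label{S2}
$\cS_2\subset\cR\cS_1$.
\end{proposition}

\begin{proof}
Fix $b$ and $c$, and let $k\to\infty$ through odd integers. Put $\beta=b/\Sigma$ and $\eps=\beta K>0$. We study the map $x\mapsto B(a_k+\alpha-x^2)$ with $B=e^{\eps\Delta}$, where the number $\alpha$ is chosen below. Note that $|\eps/D(t)|\le C$ for all $t$.

\emph{Choice of the timings.} Site $i$ will pass the critical point at the times $t_i+P\Z$, where $(t_i)$ is periodic with values in $3\Z$. Put $Z_i(t)=Z(t-t_i)$, $D_i(t)=D(t-t_i)$ and
\[
G_i(t)=\frac{\alpha+\eps\sum_{j\sim i}(Z_j(t)-Z_i(t))}{D_i(t)} .
\]
The sum of $G_i$ over a period is $\alpha\sum_t D(t)^{-1}+\beta\sum_{j\sim i}\Gamma(t_j-t_i)$.

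Let $c_{\rm av}$ be the mean of $c$, and let $\xi$ be a periodic solution of $\beta\gamma\Delta\xi=c-c_{\rm av}$. Take $t_i=w\xi_iP+O(1)$ for even $i$, and $t_i=P/2+w\xi_iP+O(1)$ for odd $i$. Define $\alpha$ by
\[
\alpha\sum_tD(t)^{-1}+2d\beta\,\Gamma(P/2)=wc_{\rm av}.
\]
Then $|\alpha|\le Ck|K|/P$ by (\ref{sumD}). Since $1/P=o(w)$, (e) gives
\begin{equation}\label{tuned}
\sum_{t=1}^PG_i(t)=wc_i+o(w).
\end{equation}

\emph{The first order correction.} Let $u_i(t)=-\sum_{t<s\le t'}G_i(s)$, where $t'$ is the first time $\ge t$ congruent to $t_i$. By (a), $|u_i|\le Ck$. By (b), $|G_i(t)|\le C\av{t-t_i}^2/P^2$. So in the range $\av{t-t_i}\le\sqrt P$ we have $|u_i|\le CP^{-1/2}$ before the passage, and $|u_i|\le C|w|$ after it by (\ref{tuned}).

The sum of $|D_i|$ is $O(1)$ over the first part of this range and $O(|w|)$ over the second. It is $O(|w|P^{-1/2})$ over the rest of the period. Therefore
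\begin{equation}\label{Du}
\sum_t|D_iu_i|\le C(P^{-1/2}+w^2)=o(|w|/k),\qquad\sum_t|D_i|u_i^2=o(|w|).
\end{equation}

\emph{The rescaled equation.} Substitute $x_i(t)=Z_i(t)+D_i(t)(u_i(t)+wY_i(t))$. At each time this is a chart, and it is $P$-periodic in $t$. We have
\[
a_k-x_i(t)^2=Z_i(t+1)+D_i(t+1)(u_i(t)+wV_i),
\]
where $V_i=-Y_i(t)^2$ if $t\equiv t_i$, and otherwise
\[
V_i=Y_i(t)+\frac{D_i(t)\,(u_i(t)+wY_i(t))^2}{2wZ_i(t)} .
\]
The last fraction is negligible by (\ref{Du}). Let $\mathbf Z$ and $\mathbf D$ be the vectors $(Z_i(t+1))_i$ and $(D_i(t+1))_i$. Using (\ref{tuned}) we get
\[
Y_i(t+1)=V_i+(c_i+o(1))\mathbf 1_{t\equiv t_i}
+\frac{\big[(B-1)\mathbf D\,(u(t)+wV)+(B-1-\eps\Delta)\mathbf Z\big]_i}{wD_i(t+1)} .
\]
In the last term, split $B-1$ into the diagonal of $\eps\Delta$, its off-diagonal part, and a remainder $O(\eps^2)$. Over a period, the diagonal and all terms of order $\eps^2$ contribute $O(Pk\eps/|w|)=O(k/P)$. There remains
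\[
\sum_{j\sim i}\frac{\eps}{D_i(t+1)}\,D_j(t+1)\Big(\frac{u_j(t)}w+V_j\Big).
\]
The part containing $u_j$ is negligible by (\ref{Du}). The part containing $V_j$ is negligible outside the burst $t+1\in[t_j-3k,t_j]$, because $\sum|D_j|=O(|w|)$ outside it. During the burst, $V_j=Y_j$ up to negligible terms, and $\eps/D_i(t+1)=(\beta+o(1))/v_{t+1}$ by (c). By (d) these coefficients add up to $\beta\Sigma+o(1)=b+o(1)$.

So, up to negligible terms, each site $j$ adds $(b+o(1))Y_j$ to its neighbours just before time $t_j$, and then replaces $Y_j$ by $c_j-Y_j^2$. The even sites do so near time $0$ and the odd sites near time $P/2$. By Lemma \ref{comp}, the map $Y(-P/4)\mapsto Y(3P/4)$ converges to $H_{b,c}$.
\end{proof}

\subsection{Restoring the critical point}

The maps $H_{b,c}$ have free parameters, but no point at which the whole derivative vanishes. A second slow passage repairs this. Let $(\cL y)_i=-9(\bar y_i-y_i)$ for even $i$, and $(\cL y)_i=3(\bar y_i-y_i)$ for odd $i$.

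\begin{proposition}\label{S3}
For some $\tau_0>0$, $\cR\cS_2$ contains the family
\[
\cS_3=\{y\mapsto c-e^{\tau\cL}y^2:\ 0<\tau<\tau_0,\ c\text{ periodic}\}.
\]
\end{proposition}

\begin{proof}
Let $J$ be the linear map which adds $b\sum_{i\sim j}y_i$ to each odd coordinate $y_j$. The map $JH_{b,c}J^{-1}$ applies the rule $y_i\mapsto c_i-y_i^2+2db\,\bar y_i$ first at the even sites, and then at the odd sites.

Write $2db=\eta(1-\eta)$. Put $y=x+\eta(1-\eta)^2/2$ at even sites and $y=(1-\eta)x$ at odd sites. The map becomes $x\mapsto x'$, with
\[
\begin{aligned}
x_i'&=a_i-x_i^2+\eta(1-\eta)^2(\bar x_i-x_i)&&(i\text{ even}),\\
x_j'&=(1-\eta)(a_j-x_j^2)+\eta\,\overline{x'}_j&&(j\text{ odd}),
\end{aligned}
\]
where $(a_i)$ is an arbitrary periodic vector. When all $a_i$ equal the parameter $a_k$ of Lemma \ref{orbit}, $Z$ is an exact homogeneous orbit.

Take $\eta=3\tau/P$, and add to this constant parameter a periodic vector $\alpha=O(|wK|/P)$. Substitute $x(t)=Z(t)+wD(t)Y(t)$. Since $\eta/w\to0$ and $\alpha/w^2\to0$, we get $Y(1)=-Y(0)^2+o(1)$. For $1\le t<P$, by (\ref{sumD}) and $\sum|wD|\to0$,
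\[
Y(t+1)=(1+\eta\cL_t)Y(t)+\frac{\alpha}{wD(t+1)}+\text{negligible terms}.
\]
Here $(\cL_tY)_i=-(\bar Y_i-Y_i)/(2Z(t))$ for even $i$, and $(\cL_tY)_i=\bar Y_i-Y_i$ for odd $i$.

We have $\sum_t|Z(t)-q_t|=O(k)$, and the cubic gives $\sum_{t=0}^21/q_t=18$. Hence the product of the linear parts tends to $e^{\tau\cL}$. By (\ref{sumD}), the constant term of the composition is
\[
w^{-1}\Big(\sum_tD(t)^{-1}\Big)(1+O(\tau))\,\alpha,
\]
where $O(\tau)$ denotes an operator on periodic vectors. For small $\tau$ it can be made equal to any given periodic vector, by an $\alpha$ of the stated size.

Lemma \ref{comp} gives the required limit. The change from the original variables to $Y$ is a chart, composed with a linear map which tends to the identity. The latter does not affect the limit.
\end{proof}

\subsection{Creating arbitrary couplings}

For sites $i,j$ in different classes, let $E_{ij}$ be the periodic operator with entries $1$ at $(i+Np,j+Np)$, $p\in\Z^d$, and $0$ elsewhere. Note that $E_{ij}^2=0$. Let $\cG$ be the group generated by the operators $1+sE_{ij}$ with $s\in\R$ and $i\sim j$.

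\begin{proposition}\label{S4}
The family $\cS_4=\{y\mapsto c-\hat By^2:\hat B\in\cG,\ c\text{ periodic}\}$ is contained in $\cR\cS_3$.
\end{proposition}

\begin{proof}
We let $\tau\to0$ and $B=e^{\tau\cL}$. The idea is to give the sites different itineraries, so that the conjugation by $D$ in (\ref{normal}) magnifies one entry of $\cL$ at a time.

\emph{A horseshoe.} Let $x_+$ be the positive fixed point of $f_c$. By the intermediate value theorem there is $c_0\in(1.8,2)$ with $f_{c_0}^3(0)=-x_+$. The two inverse branches
\[
x\mapsto\pm\sqrt{c_0-\sqrt{c_0-x}}
\]
of $f_{c_0}^2$ map $[-1.2,1.2]$ into its interior, away from $0$, with Lipschitz constant at most $0.6$. Their fixed points have multipliers $4x_+^2$ and $-4(c_0-1)$. Since $0.93<x_+<1$, the ratio $\rho=x_+^2/(c_0-1)$ exceeds $1$.

A word in the letters $\pm$ defines an orbit segment $X^0$ of $f_{c_0}$, built backwards from $X^0(P)=0$. The letters give the signs at times $3,5,\dots,P-2$. The sign is $-$ at time $2$, and $+$ at all other times.

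\emph{The words.} Choose $n$ with $\rho^n\asymp\tau^{-1/3}$. An \emph{active slot} of size $n'$ is the word $+^n-^{n'}+^n$, and an \emph{idle slot} of size $n'$ is $+^{2n+n'}$. Compared with an idle slot, an active one multiplies the derivative along the orbit by $r_{n'}(1+o(1))$. The number $r_{n'}$ has sign $(-1)^{n'}$ and modulus $\asymp\rho^{-n'}$. It does not depend on the rest of the word, because the inverse branches contract.

We give one word to each class. All words begin with $-\,+^{n^2}$ and end with $+^n$. In between, for each factor $1+sE_{ij}$ of $\hat B$ in turn, with $s\ne0$, we insert two slots of sizes $n,n'$, a \emph{plateau} $+^\ell$, and two more slots of sizes $n,n'$. The class of $i$ is active in slots $1$ and $2$, the class of $j$ in slots $3$ and $4$, and all other classes in slots $1$ and $4$. We choose $n'\in\{n,n+1\}$ so that $s\cL_{ij}r_nr_{n'}>0$, and
\[
\ell=\Big\lfloor\frac{s\,r_nr_{n'}}{2\tau\cL_{ij}}\Big\rfloor\asymp\tau^{-1/3}.
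\]
In particular $P=O(\tau^{-1/3})$.

\emph{The exact orbit.} Let $c$ be periodic with $|c-c_0|_\infty\le C_1\tau$. Define $X(P)=0$ and
\[
X(t)=\pm\sqrt{B^{-1}(c-X(t+1))},
\]
with the signs prescribed by the words. By contraction, $X$ differs by at most $C\tau$ from the uncoupled orbit with the same $c$, where $C$ does not depend on $C_1$.

For the uncoupled orbit, $|\partial_cX(t)|\le(1+|\partial_cX(t+1)|)/(2|X(t)|)$. Using the long initial block of the words, this gives the bounds $1.3$, $0.83$ and $0.53$ at $t=3,2,1$. Moreover $X^0(1)=c_0+o(\tau)$. Hence
\[
|X(1)-c_0|_\infty\le0.6\,|c-c_0|_\infty+C\tau .
\]
Let $w=D_0(1)$ be the value of $D(1)$ at the origin; it is $o(\tau)$. For $C_1$ large and any fixed periodic $e$, Brouwer's theorem now gives $c$ with $c-X(1)=w^2e$.

\emph{The limit.} Since $X-X^0=O(\tau)$ and $\tau P\to0$, $D$ agrees with its uncoupled value up to a factor $1+o(1)$. All classes have the same active slots up to order, so $D(1)/w\to1$. The first line of (\ref{normal}) therefore tends to $Y\mapsto e-Y^2$. Also $\sum|D(t)|\le C$, so the later quadratic terms are negligible.

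All ratios $D_l/D_{l'}$ are $O(\tau^{-2/3})$ at all times, and only $O(n^2)$ steps lie outside the plateaus. So these steps are the identity up to negligible terms. On the plateau of the factor $1+sE_{ij}$ we have $D_j/D_i=(1+o(1))/(r_nr_{n'})$, and all other ratios between classes are $O(\tau^{-1/3})$. Hence
\[
D^{-1}BD=1+\frac{s}{2\ell}E_{ij}+o(1/\ell)
\]
during its $2\ell$ steps. By Lemma \ref{comp}, the limit map is $Y\mapsto\hat B(e-Y^2)$. Finally, $\hat Be$ is an arbitrary periodic vector.
\end{proof}

\subsection{Proof of Theorem \ref{univ}}

\emph{Step 1: $\cG$ contains $1+sE_{ij}$ for all $i,j$ in different classes.} For $l\sim l'$, the product $(1+E_{ll'})(1-E_{l'l})(1+E_{ll'})$ exchanges the classes of $l$ and $l'$, up to a sign.

Suppose that $i$ and $j$ are not neighbours. Let $e$ be the signed unit vector along a largest coordinate of $i-j$, and conjugate $E_{ij}$ by the exchange of $j$ and $j+e$. If $j+e\not\equiv i$, the $\ell^1$ distance between the two sites drops by $1$. If $j+e\equiv i$, that coordinate has modulus at least $N+1$, and the distance drops by $2$. The claim follows by induction.

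\emph{Step 2: arbitrary quadratic networks.} Let $M$ be any translation invariant finite range operator on $(\R^{n_1})^{\Z^d}$, with $2n_1\le N^d$. Use two disjoint sets of $n_1$ classes for variables $W$ and $V$. By Step 1, $\cG$ contains
\[
\begin{pmatrix}1&(M-1)/\eta\\0&1\end{pmatrix}\begin{pmatrix}1&0\\\eta&1\end{pmatrix}=\begin{pmatrix}M&(M-1)/\eta\\\eta&1\end{pmatrix},
\]
extended by the identity on the other classes. Let the constant vector be $c$ on $W$ and $0$ elsewhere. Measure all variables except $W$ in units of $\eta^{3/4}$, and let $\eta\to0$. The limit map sends $W$ to $c-MW^2$ and all other variables to $0$. So this map is in $\cR\cS_4$.

\emph{Step 3: circuits.} Add one variable $e_p$ per cell. For $G=\mathrm{Id}$ and $G=F$ put
\[
\Phi_G(u,e)=\big(e^2G(u),\ 3e^2-2e^3\big).
\]
These maps fix $(0,0)$ and have zero derivative there. Using $4x=(x+1)^2-(x-1)^2$ and $4xy=(x+y)^2-(x-y)^2$, write each of them as an alternating composition of finite range affine maps and coordinatewise squarings, starting with $A_0(x)=(x+1,x-1)$. Concatenation gives
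\[
\Phi_F\circ\Phi_{\rm Id}=A_\ell\circ\mathrm{Sq}\circ A_{\ell-1}\circ\dots\circ\mathrm{Sq}\circ A_0 .
\]
On variables $W=(W_0,\dots,W_{\ell-1})$ define a map $Q$ by
\[
W_{j+1}'=A_{j+1}(W_j^2)\quad(j<\ell-1),\qquad W_0'=A_0A_\ell(W_{\ell-1}^2).
\]
It has the form of Step 2, and we choose $N$ accordingly. Its iterate $Q^\ell$ acts on each layer $W_j$ separately.

For $j\ne0$, let $W_j^*$ be the value of layer $j$ in the computation with input $(0,0)$. It is fixed by $Q^\ell$. The derivative vanishes there, since a full turn passes through one of the two maps $\Phi_G$ entirely. Write $W_j=W_j^*+\eta v_j$.

On layer $0$ write $W_0=A_0(u,1+\eta e)+\eta v_0$, with $v_0$ in a complement of the range of $A_0$. The first block of the circuit returns $(u,1)+O(\eta)$. The second then returns $(F(u)+O(\eta),1+O(\eta^2))$.

In this chart, $Q^\ell$ sends $u$ to $F(u)+O(\eta)$ and all other variables to $O(\eta)$. Letting $\eta\to0$, we find $(F(u),0)$ in $\cR\cS_4\subset\cR\cS_0$. The outermost chart is the dilation by $w\to0$ of Proposition \ref{S1}, and it is chosen last. So we can also arrange that $\Xi_k\to0$. \qed

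\section{Existence of a phase transition}

\subsection{The target dynamics}

Choose $\varrho>0$ with $\sum_{\ell\ge4}3^\ell(e\varrho)^{\ell/4}\le\frac1{10}$. Choose smooth functions $\chi>0$ and $\kappa\in[0,1]$ on the circle such that $\int\chi\le\varrho$, $\chi\ge1$ on the support of $\kappa$, and $\kappa=1$ on some arc. Let $\phi:\R\to[0,1]$ be smooth, equal to $0$ below $\frac13$ and to $1$ above $\frac23$. For a large integer $m$, define $S_0$ on $U$ by
\[
\theta_p'=m\theta_p,\qquad z_p'=1-(1-\kappa(\theta_p))\big(1-\phi(z_p)\phi(z_{p+e_1})\big),\qquad s_p'=0 .
\]
This is a smooth version of Stavskaya's automaton, with the angles as its source of noise.

In Euclidean coordinates $S_0$ has the form $(F(u),0)$, where $u_p\in\R^3$ and $F$ is smooth and of finite range. Approximate $F$ in $C^3$ by a polynomial, and apply Theorem \ref{univ}. For any $\delta>0$ we obtain parameters arbitrarily close to $(a_*,0)$, and a map $S=\Xi^{-1}T^P\Xi$, such that on $U$
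\begin{equation}\label{close}
|\partial_{p_1}\cdots\partial_{p_r}(S-S_0)_p|\le\delta\,e^{-4\sum_l|p_l-p|},\qquad0\le r\le3 .
\end{equation}
Here the norm of a tensor is the sum of the moduli of its entries. This is legitimate because the polynomial error involves only three coordinates per cell, while the error in Theorem \ref{univ} tends to zero for fixed $N$. This norm dominates operator norms and traces, so none of the smallness conditions below depends on $N$.

Since $T^P$ has finite range, (\ref{close}) with strict inequality is an open condition on $(a,\eps)$. This defines $\mathcal O$, once $m$ and then $\delta$ have been fixed. Clearly $S$ preserves $U$ and $U^+$. On $U^+$ its derivative is within $O(\delta)$ of $(\theta,y)\mapsto(m\theta,0)$, which gives uniform hyperbolicity by the usual cone criterion.

\subsection{Symbolic representation}

As in \cite{BS,BK}, we represent Lebesgue measure as a Gibbs measure in space-time. We work in volume $L$, with constants independent of $L$. Because $S$ has finite range, estimates at finite times carry over to the infinite lattice.

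Write $S$ as $\theta'=m\theta+g(\theta,y)$, $y'=h(\theta,y)$, and lift the angles to $\R$. Fix $n$ and $y(0)$. Given $\theta(n)$ and digits $\omega_p(t)$, $0\le t<n$, consider the equations
\begin{equation}\label{fix}
\theta(t)=\frac{\theta(t+1)+\omega(t)-g(\theta(t),y(t))}m,\qquad y(t+1)=h(\theta(t),y(t)).
\end{equation}
Let $X_\alpha$ collect the unknowns at the space-time point $\alpha=(p,t)$, and let $\cK$ be the derivative of the right-hand sides with respect to $X$. Choose $Q$ large in terms of $\kappa$ and $\phi$, and then $m$ large. We get
\begin{equation}\label{K}
\sup_\alpha\sum_{\alpha'}e^{2|\alpha-\alpha'|}Q^{t'-t}|\cK_{\alpha\alpha'}|\le\tfrac12 .
\end{equation}
So (\ref{fix}) is a contraction in a weighted norm, and has a unique solution for all real data. The operator $G=(1-\cK)^{-1}$ satisfies $|G_{\alpha\alpha'}|\le2Q^{t-t'}e^{-2|\alpha-\alpha'|}$.

With $\omega=0$, this shows that the lifted map $\theta(0)\mapsto\theta(n)$ is a bijection. It turns integer translations into translations by $m^n$ times as much. Hence the initial angles on the torus correspond bijectively to the data $\omega_p(t)\in\{0,\dots,m-1\}$ and $\theta_p(n)\in[0,1)$.

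To compute the Jacobian, solve (\ref{fix}) in two ways. Given $\theta(0)$, the system is triangular with constant determinant. Given $\theta(n)$, its determinant is $\det(1-\cK)$. So for uniform $\theta(0)$, the data have density proportional to $e^{-W}$, where
\begin{equation}\label{W}
W=\log\det(1-\cK),\qquad \frac{\partial W}{\partial X_\alpha}=-\operatorname{tr}\Big(G\,\frac{\partial\cK}{\partial X_\alpha}\Big).
\end{equation}

\begin{lemma}\label{dist}
Given $C_0$, the following holds for large $m$. Let $\nu$ be admissible, and let $\Psi_t$ be functions of the angles with $|\partial_p\Psi_t|\le C_0$. Under the probability measure proportional to $\exp(\sum_{t<n}\Psi_t(\theta(t)))\,\nu$, the law of $(\theta_p(n))_{p\in A}$ has a density between $e^{-|A|}$ and $e^{|A|}$, for every set of cells $A$.
\end{lemma}

\begin{proof}
Condition on $y(0)$ and $\omega$. The entries of $\partial\cK/\partial X_\alpha$ join times which differ by at most one, and their moduli have bounded sum. So (\ref{W}) gives $|\partial W/\partial X_\alpha|\le C$, with $C$ independent of $m$. The derivative of $X$ with respect to $\theta_p(n)$ is $1/m$ times a column of $G$ at time $n-1$. Hence $\sum_\alpha|\partial X_\alpha/\partial\theta_p(n)|\le CQ/m$.

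For large $m$, all partial derivatives of $-W+\sum\Psi_t$ with respect to $\theta(n)$ therefore have modulus at most $1$. The conditional density of $\theta_A(n)$ given the other angles is then between $e^{-|A|}$ and $e^{|A|}$.
\end{proof}

\subsection{The Peierls argument}

\begin{proof}[Proof of Theorem \ref{phase}(iii)]
Call $(p,t)$ an \emph{error} if $\kappa(\theta_p(t-1))>0$. Apply Lemma \ref{dist} with the $\Psi_t$ equal to sums of terms $\log\chi(\theta_p)$. Induction on the last time gives, for every finite set $A$ of space-time points,
\begin{equation}\label{noise}
\nu(\text{all points of $A$ are errors})\le\nu\Big(\prod_{(p,t)\in A}\chi(\theta_p(t-1))\Big)\le(e\varrho)^{|A|}.
\end{equation}

The rest is Toom's contour argument \cite{To}, as used in \cite{dM}. If $z_p(t)>\frac13$ and $(p,t)$ is not an error, then $z_p(t-1)$ and $z_{p+e_1}(t-1)$ both exceed $\frac13$. Suppose that $z_0(n)>\frac13$. Let $\mathcal C$ be the set reached from $(0,n)$ by these two kinds of steps, where steps are taken only from points which are not errors. The orbit starts in $U^-$, so $\mathcal C$ does not reach time $0$ and is finite.

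Identify the two steps with the unit vectors of $\Z^2$, and draw a unit square around each point of $\mathcal C$. The outer boundary of their union is a closed curve through a fixed edge, of some length $\ell\ge4$. Half of its edges face in the direction of a step, and the square inside such an edge is an error. The curve thus determines at least $\ell/4$ errors. There are at most $3^\ell$ such curves, so (\ref{noise}) gives $\nu(z_0(n)>\frac13)\le\frac1{10}$.

This bound passes to limit points of the time averages, and so do the density bounds of Lemma \ref{dist}. The measure $\mu^+$ constructed below is carried by $U^+$, so it differs from these limit points.
\end{proof}

\begin{lemma}\label{absorb}
In volume $L$, Lebesgue almost every orbit in $U$ enters $U^+$.
\end{lemma}

\begin{proof}
Fix, before choosing $m$, a smooth function $\kappa_1\not\equiv0$ with values in $[0,1]$, supported where $\kappa=1$. Apply Lemma \ref{dist} with $\Psi_t=\log(1-\frac12\prod_p\kappa_1(\theta_p))$. The expectation of $\exp\sum_{t<n}\Psi_t(\theta(t))$ is at most $(1-c_L)^n$, for some $c_L>0$. So almost surely there is a time at which $\kappa(\theta_p)=1$ for all $p$. The next iterate is in $U^+$.
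\end{proof}

\section{Exponential convergence to equilibrium}

\subsection{Dobrushin's condition}

We now take $y(0)$ in $U^+$. There $h$ is constant up to $O(\delta)$. So (\ref{K}) holds with $Q=1$, and the first two derivatives of $\cK$ are $O(\delta)$, with the decay of (\ref{close}).

Let $\Omega_\alpha=\omega_p(t)$ for $\alpha=(p,t)$ with $t<n$, and $\Omega_\alpha=\theta_p(n)$ for $t=n$. Treat these as real variables. Differentiating (\ref{fix}) and (\ref{W}) gives
\begin{equation}\label{dX}
\begin{gathered}
\Big|\frac{\partial X_\alpha}{\partial\Omega_{\alpha'}}\Big|\le Ce^{-2|\alpha-\alpha'|},\qquad
\sum_\alpha\Big|\frac{\partial^2X_\alpha}{\partial\Omega_{\alpha'}\partial\Omega_{\alpha''}}\Big|\le C\delta e^{-|\alpha'-\alpha''|},\\
\Big|\frac{\partial W}{\partial X_\alpha}\Big|\le C\delta,\qquad
\Big|\frac{\partial^2W}{\partial X_\alpha\partial X_{\alpha'}}\Big|\le C\delta e^{-2|\alpha-\alpha'|}.
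\end{gathered}
\end{equation}
By the chain rule, $|\partial^2W/\partial\Omega_\alpha\partial\Omega_{\alpha'}|\le C\delta e^{-|\alpha-\alpha'|}$.

Each $\Omega_\alpha$ ranges in $[0,m]$. So changing $\Omega_{\alpha'}$ alters the conditional law of $\Omega_\alpha$ by at most $c_{\alpha\alpha'}=Cm^2\delta e^{-|\alpha-\alpha'|}$ in total variation. We fix $\delta$ so small that $\sum_{\alpha'}c_{\alpha\alpha'}e^{|\alpha-\alpha'|/2}\le\frac12$.

Under this condition, Dobrushin's comparison theorem and F\"ollmer's covariance estimate \cite[Theorem 8.20 and Proposition 8.34]{Ge} give the following. Let $\mathbb E$ be the expectation for our measure. Let $\mathbb E'$ be that of any measure whose conditional law at each $\alpha$ differs from ours by at most $b_\alpha$ in total variation. Then
\begin{align}
|\mathbb E\varphi-\mathbb E'\varphi|&\le2\sum_{\alpha,\alpha'}\operatorname{osc}_\alpha(\varphi)\,e^{-|\alpha-\alpha'|/2}\,b_{\alpha'},\label{dob}\\
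|\operatorname{Cov}(\varphi,\psi)|&\le\sum_{\alpha,\alpha'}\operatorname{osc}_\alpha(\varphi)\,e^{-|\alpha-\alpha'|/2}\operatorname{osc}_{\alpha'}(\psi).\label{cov}
\end{align}
Here $\operatorname{osc}_\alpha$ is the oscillation in the variable $\Omega_\alpha$. For an observable $\varphi$ evaluated at time $t$, (\ref{dX}) gives
\begin{equation}\label{osc}
\operatorname{osc}_\alpha(\varphi)\le C\sum_p\sup|\partial_p\varphi|\,e^{-2|\alpha-(p,t)|}.
\end{equation}

\subsection{Forgetting the initial state}

\begin{proof}[Proof of Theorem \ref{conv} and Theorem \ref{phase}(ii)]
Compare the system on the time interval $[0,n]$ with a second one on $[-j,n]$, $j\ge0$. In the second, condition on $y(-j)$ and on the digits at negative times. The two systems then have the same variables $\Omega$.

Their solutions $X$ and $X'$ satisfy the same equations for $t\ge0$, with different values of $y(0)$. By (\ref{K}) with $Q=1$, $|X_\alpha-X_\alpha'|\le Ce^{-2t}$. Extend $\cK$ by zero to negative times. Then $\cK-\cK'$ is $O(\min(1,e^{-2t}))$ in the rows of time $t$, with the same off-diagonal decay as $\cK$.

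Now $\partial W/\partial\Omega_\alpha$ is the sum over $\beta$ of $\partial W/\partial X_\beta$, given by (\ref{W}), times an entry of $G/m$. The identity $G-G'=G(\cK-\cK')G'$ therefore gives
\[
\Big|\frac{\partial W}{\partial\Omega_\alpha}-\frac{\partial W'}{\partial\Omega_\alpha}\Big|\le Ce^{-t/2}.
\]
So (\ref{dob}) applies with $b_\alpha=Ce^{-t/2}$. Use (\ref{osc}) and average over the conditioning. For any admissible $\nu,\nu'$ on $U^+$ and some $\sigma<1$, we obtain
\[
|\nu(\varphi\circ S^n)-\nu'(\varphi\circ S^{n+j})|\le C|\varphi|_1\sigma^n ,
\]
uniformly in $j$ and $L$. By finite range, the bound also holds in infinite volume.

This defines invariant measures $\mu_L^+$ and $\mu^+$, and proves Theorem \ref{conv}. For product Lebesgue measure $\nu$ and fixed $n$, $\nu(\varphi\circ S^n)$ is independent of $L$ once $L$ is large. Hence $\mu_L^+\to\mu^+$. The marginals of $\theta$ are absolutely continuous by Lemma \ref{dist}.
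\end{proof}

\section{Exponential Decay of Correlations}

\begin{proof}[Proof of Proposition \ref{decay}]
Fix $y(0)$ in $U^+$. By (\ref{cov}) and (\ref{osc}), after increasing $\sigma<1$,
\[
|\operatorname{Cov}(\varphi\circ S^n,\psi\circ S^{n-t})|\le C|\varphi|_1|\psi|_1\sigma^{t+\ell},
\]
uniformly in $n$, $y(0)$ and $L$. Let $L\to\infty$, then $n\to\infty$, and use Theorem \ref{conv}. This gives the bound for $\mu^+$.

The same estimate shows that the bounded random variables $\varphi\circ S^n$ have summable covariances. So they obey the strong law of large numbers. Their means converge by Theorem \ref{conv}. Taking a countable dense set of observables, almost every orbit equidistributes to $\mu^+$, or to $\mu_L^+$ in volume $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{phase}(i)]
In finite volume the Jacobian of $T$ is $\det(1+\eps\Delta)\prod_i(-2x_i)$, so preimages of null sets are null. By Lemma \ref{absorb}, almost every orbit in $U$ enters $U^+$. It therefore does so at a point which equidistributes to $\mu_L^+$.
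\end{proof}

\appendix
\section{Estimates in the slow passage}

We prove Lemma \ref{orbit}. Let $g=f_a^3$. At $a=7/4$ we have $g(q_0)=q_0$, $g'(q_0)=1$ and
\[
A:=\tfrac12g''(q_0)=-\sum_{t=0}^2\frac{v_t^2}{v_{t+1}}>0,\qquad\partial_ag(q_0)=\sum_{t=0}^2\frac1{v_t}<0 .
\]
The map $g$ is increasing on $[0,0.4]$, and at $a=7/4$ its only fixed point there is $q_0$. So for $a$ slightly below $7/4$ we have $g(x)>x$ on this interval. In an affine coordinate $y=A(x-q_0)+O(h^2)$, where $h^2\asymp7/4-a$,
\begin{equation}\label{nf}
g(y)=y+y^2+h^2+O(y^3),\qquad g'(y)=1+2y+O(y^2).
\end{equation}

\emph{The orbit.} Put $M=P/3-k$. Define the burst by $Z(0)=0$ and $Z(-t-1)=\sqrt{a-Z(-t)}$ for $0\le t<3k$. This sequence converges exponentially to the fixed point $x_+$, and $2x_+\approx1.828$. The point $Z(-3k)$ has a preimage $\xi$ under $g$ near $0.343$.

At $a=7/4$ the $g$-orbit of $0$ stays below $q_0$. At any fixed $a$ slightly below $7/4$ it leaves $[0,0.4]$ in bounded time. By the intermediate value theorem there are $a_k\to7/4$ such that $g^{M-1}(0)=\xi$, with all earlier iterates in $[0,\xi]$. The critical orbit then has period $P$.

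\emph{The passage.} Let $y_m$ be the coordinate of $Z(3m)$, and $\phi_m=\pi/2+\arctan(y_m/h)$. Only a bounded number of the $y_m$ lie outside a fixed small interval around $0$. For the others, (\ref{nf}) gives
\[
\phi_{m+1}-\phi_m=h\big(1+O(|y_m|+h)\big).
\]
It follows first that $hM\asymp1$ and $y_m^2+h^2\asymp\av{3m}^{-2}$. Hence $\sum|y_m|=O(k)$. Summing again, for $t=3m$,
\begin{equation}\label{cot}
hP\to3\pi,\qquad y_m=-h\cot\phi_m,\qquad\phi_m=\pi t/P+O(k/P).
\end{equation}
Also by (\ref{nf}),
\[
g'(y_m)=\frac{y_{m+1}^2+h^2}{y_m^2+h^2}\,\big(1+O(y_m^2+h^2)\big).
\]
So the logarithm of $|D(3m)|/(y_m^2+h^2)$ has bounded variation for $1\le m\le M$. Its variation over the range $\av{3m}\ge k$ tends to $0$.

Let $K$ be $h^2$ times the value of $D(3m)/(y_m^2+h^2)$ at $m=\lfloor M/2\rfloor$. Its sign is $(-1)^{3k}$, since $g'>0$ in the passage and $Z>0$ in the burst. Moreover $|w|\asymp|D(-3k)|\asymp(2x_+)^{-3k}$, and $(2x_+)^3\approx6.1$. For $t\in\{3m,3m+1,3m+2\}$ in the passage, away from its first steps, we have
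\begin{equation}\label{local}
\begin{gathered}
Z(t)-q_t=v_ty_m/A+O(\av t^{-2}),\qquad D(t)=v_tD(3m)\big(1+O(\av t^{-1})\big),\\
D(t)/D(t+3)=1-2y_m+O(\av t^{-2}).
\end{gathered}
\end{equation}
These facts give (a), (c) and the first part of (b).

\emph{The burst.} At $a=7/4$ the points $Z(-1),Z(-2),Z(-3)$ are approximately $1.3229$, $0.6536$ and $1.0471$. All earlier points of the burst lie in $[0.83,1.05]$. This gives the rest of (b), and the convergence in (d).

The terms $t=0,-1,-2$ of the series $\Sigma$ are approximately $1$, $-0.984$ and $-2.631$. Next, $|D(-3)|<0.139$, and each further step multiplies $|D|$ by at most $5/8$. So the remaining terms add up, in modulus, to at most
\[
0.139\,\frac{1+2.61\cdot\frac58+9.1\cdot(\frac58)^2}{1-(\frac58)^3}<1.2 .
\]
Hence $\Sigma<-1$.

\emph{Dependence on the timing.} The bound $|\Gamma|\le Ck$ follows from $|K/D|\le C$ and $\sum_t\av t^{-1}=O(k)$. Summation by parts over a period gives
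\[
\Gamma(s+3)-\Gamma(s)=\sum_{t=1}^P\big(Z(t-s)-q_t\big)\Big(\frac K{D(t+3)}-\frac K{D(t)}\Big).
\]
Let $s=P/2+\theta P$ with $|\theta|\le k^{-2}$, and fix a small $\zeta>0$. We distinguish three ranges of $t$.

If $t$ is at distance at least $\zeta P$ from $(P/2)\Z$, put $\vartheta=\pi t/P$. By (c), (\ref{cot}) and (\ref{local}), the term equals
\[
\frac{v_t}{A}\,h\tan\vartheta\cdot2h\cot\vartheta\cdot\frac{\sin^2\vartheta}{v_t}+o(P^{-2})=\frac{2h^2}{A}\sin^2\vartheta+o(P^{-2}).
\]

If $t$ is within $\zeta P$ of $P\Z$, both factors are $O(1/P)$. These terms contribute $O(\zeta/P)$.

If $t$ is within $\zeta P$ of $P/2$, the first factor is $O(1/\av{t-s})$. By (\ref{cot}) and (\ref{local}), the second is $O((\av{t-s}+k+|\theta|P)/P^2)$. These terms contribute $O(\zeta/P)+o(1/P)$.

Letting $\zeta\to0$, we find $\Gamma(s+3)-\Gamma(s)=(9\pi^2/A+o(1))/P$. This is (e), with $\gamma=3\pi^2/A$. \qed

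\end{document}
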